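\documentclass[aps,prd,onecolumn,notitlepage,amsmath,amssymb,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\lhat{\hat{\ell}}
\def\dhat{\hat{d}}
\def\K{\mathcal{K}}
\def\Q{\mathcal{Q}}
\def\fp{\mathrm{fp}\!}

\begin{document}

\title{Exact tidal response of black holes from analytic continuation in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tidal response of a black hole describes how it deforms and absorbs in a time-dependent field. For scalar waves on a nonspinning black hole in generic spacetime dimension $d$, it has been known only to linear order in the frequency. We compute it exactly, for every multipole order $\ell$ and with all gravitational corrections to the scattering included. For nonreal $d$ the response is a ratio of two entire functions of the frequency, determined by explicit nested sums. We show how to pass to integer $d$ at any order, and obtain the dynamical Love number in closed form for all $d$ and $\ell$. For $d\geq6$ we prove that this number runs if and only if $d-3$ divides $2(\ell+1)$, and that it is nonzero whenever the static Love number vanishes. In four dimensions we find the minimally subtracted coefficients at second and third order in the frequency for all multipoles. The lowest cases agree with published loop calculations.
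\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gravitational waves from inspiraling binaries carry information about the structure of the two bodies through tidal effects~\cite{FH}. In an effective action description, this information is contained in a response function $F_\ell(\omega)$, which relates the induced multipole moment to the tidal field~\cite{GR}. Its value at zero frequency is the static Love number, which vanishes for black holes in four dimensions~\cite{DNBP,KS}. The term linear in $\omega$ describes absorption. The leading conservative effect for a nonspinning black hole is therefore the dynamical Love number at order $\omega^2$.

The dependence on the spacetime dimension $d$ matters for two reasons. First, the effective theory is usually defined in dimensional regularization, so its bare couplings are quantities in generic dimension. Second, varying $d$ shows which properties of black holes are special. For instance, the static scalar Love number vanishes when $\ell/(d-3)$ is an integer and runs when it is a half-integer~\cite{KS,Hui}.

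Creci, Hinderer and Steinhoff~\cite{CHS} defined the response through in- and outgoing waves and derived a formula for scalar perturbations with arbitrary $d$ and $\ell$. They treated the effective theory in flat spacetime and used a near-horizon approximation for the black hole, so their formula is accurate to linear order in $\omega$.

Subsequent progress has mostly concerned $d=4$, where the solutions of Mano, Suzuki and Takasugi (MST)~\cite{MST} are available. The scalar response was matched in dimensional regularization at $O(G_N^3)$ in~\cite{ILPZ} and through $O(G_N^7)$ in~\cite{CCIS}; see also~\cite{CSZ}. Reference~\cite{CGJRS} obtained the leading scalar logarithm for all $\ell$, and finite terms for low multipoles that include the gravitational case. Other prescriptions were developed in~\cite{SZI,Kobayashi,CSHS,KPS}. At all orders, Solon~\cite{Solon} gave a closed form for the scheme-independent terms, and Garcia-Saenz~\cite{GS} determined the structure of the running. In $d=5$, Akhtar \emph{et al.}~\cite{ABIZ} solved the scattering problem using Heun connection formulas and matched the dynamical Love number for $\ell=0$. For $d\geq6$ the radial equation is not of Heun type. The results known to us there concern the static and linear terms~\cite{KS,Hui,CHS,CDI,toolkit}.

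In this paper, we remove both approximations of~\cite{CHS} and keep $d$ and $\ell$ arbitrary. The main step is to solve the black hole problem, as well as the effective theory, in \emph{nonreal} dimension. The double expansion in $\omega r$ and $r_H/r$ then has no resonances and converges everywhere outside the horizon. We can thus impose the horizon boundary condition directly on the solutions of the effective theory. This gives the exact response~\eqref{eq:main}. We then derive the closed form~\eqref{eq:K2} for the dynamical Love number and work out its consequences in integer dimensions.

We take the description of the effective theory by a Born series from Caron-Huot \emph{et al.}~\cite{CCIS}. The idea of reading connection coefficients off the late terms of a Frobenius series comes from~\cite{SS,LN}. Multiple polylogarithms and monodromy arguments were applied to black hole perturbations in fixed dimension in~\cite{Aminov,Castro}.

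The paper is organized as follows. Section~\ref{sec:EFT} relates the response to the wave amplitudes at all orders in $G_N$, and Sec.~\ref{sec:exact} computes it for a black hole. Section~\ref{sec:love} treats the dynamical Love numbers and the limit to integer dimensions. We discuss the results in Sec.~\ref{sec:discussion} and conclude in Sec.~\ref{sec:conclusion}. Two calculations are deferred to the Appendix.

We follow the conventions of~\cite{CHS}, with $c=1$, time dependence $e^{i\omega t}$, $\dhat=d-3$ and $\lhat=\ell/\dhat$. We also define
\be
\beta=\frac{2}{\dhat},\qquad \sigma=\frac{i\omega r_H}{\dhat},\qquad
x=\frac1z=\left(\frac{r}{r_H}\right)^{\dhat},
\ee
where $r_H$ is the horizon radius. The digamma function is $\psi$, the harmonic numbers are $H_y=\psi(y+1)+\gamma_E$, and $(y)_m=\Gamma(y+m)/\Gamma(y)$. Standard identities for special functions are taken from~\cite{DLMF}.

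\section{Tidal response from scattering in the curved background}
\label{sec:EFT}

\subsection{Effective action and equation of motion}

We consider a point mass $M$ coupled to Einstein gravity, together with
\be
S=-\frac12\int d^dx\sqrt{-g}\,\nabla_\mu\phi\nabla^\mu\phi
-\sum_\ell\frac1{\ell!}\int d\tau\,Q^L\nabla_L\phi .
\ee
Here $L$ is a symmetric trace-free multi-index. The response is defined by $Q_L=-F_\ell(\omega)E_L$, where $E_L$ is the dimensionally regularized value of $\nabla_L\phi$ on the worldline. The mass generates the Schwarzschild metric with $-g_{tt}=1-z$ and
\be\label{eq:rH}
r_H^{\dhat}=\frac{16\pi G_NM}{(\dhat+1)\Omega},\qquad
\Omega=\frac{2\pi^{1+\dhat/2}}{\Gamma(1+\dhat/2)} .
\ee
Away from the worldline, a mode $\phi=e^{i\omega t}R\,Y_{\ell m}$ obeys
\be\label{eq:radial}
\p_x\left[x(x-1)\p_xR\right]-\lhat(\lhat+1)R=\sigma^2\,U R,\qquad
U=\frac{x^{1+\beta}}{x-1}.
\ee
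The near-horizon approximation of~\cite{CHS} amounts to replacing $\beta$ by $-2$ in this equation.

We need one known result on the effective theory. It was derived in flat spacetime in~\cite{CHS} and at all orders in $G_N$ in Eqs.~(16)--(18) and (25) of~\cite{CCIS}. In generic dimension, the field is obtained from the seed
\be\label{eq:seed}
r^\ell+\frac{F_\ell(\omega)}{\mathcal N_\ell}\,r^{-\ell-\dhat},\qquad
\mathcal N_\ell=\frac{4\pi^{1+\dhat/2}}{2^\ell\,\Gamma(\ell+\dhat/2)}
=\frac{\dhat\,\Omega}{\prod_{i=0}^{\ell-1}(\dhat+2i)},
\ee
by iterating~\eqref{eq:radial} in $\omega^2$ and $G_N$. At each step one integrates powers of $r$ without adding homogeneous solutions.

\subsection{Regular and irregular solutions to all orders}
\label{sec:series}

Let $\xi=\sigma^2z^{-\beta}=-\omega^2r^2/\dhat^2$ and $\vartheta=z\,d/dz$. Equation~\eqref{eq:radial} becomes
\be
\left[D(\vartheta)-z\vartheta^2\right]R=\frac{\xi}{1-z}R,\qquad
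D(u)=(u+\lhat)(u-\lhat-1).
\ee
The two terms of the seed generate the solutions
\be\label{eq:Rs}
R_s=z^s\,\Phi_s(z,\xi),\qquad \Phi_s=\sum_{j,k\geq0}c_{jk}\,\xi^jz^k,\qquad c_{00}=1,
\ee
where $s=-\lhat$ for the regular solution and $s=\lhat+1$ for the irregular one. With $u_{jk}=s+k-j\beta$, the coefficients satisfy
\be\label{eq:rec}
D(u_{jk})\,c_{jk}=(u_{jk}-1)^2c_{j,k-1}+\sum_{m=0}^kc_{j-1,m},
\ee
and vanish for negative indices. The factor on the left is
\be\label{eq:den}
D(u_{jk})=\dhat^{-2}\,(k\dhat-2j)\left[k\dhat-2j\mp(2\ell+\dhat)\right],
\ee
with the upper sign for the regular solution.

Until the end of Sec.~\ref{sec:exact} we assume that $\dhat$ is not real and that $\Re\dhat>0$. Then~\eqref{eq:den} is nonzero for $(j,k)\neq(0,0)$, with one exception. For the regular solution with $\ell=0$, both sides of~\eqref{eq:rec} vanish at $(j,k)=(0,1)$. The iteration gives $c_{01}=0$ in that case, which is also the limit $\lhat\to0$.

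We now show that the series converges. Since $\beta$ is not real, $|k-j\beta|$ is bounded below by a positive multiple of $j+k$. Hence $|D(u_{jk})|\to\infty$ and $(u_{jk}-1)^2/D(u_{jk})\to1$ as $j+k\to\infty$. Fix any $X>0$ and $Y>1$, and suppose that $|c_{j'k'}|\leq CX^{-j'}Y^{k'}$ whenever $j'+k'<j+k$. Then~\eqref{eq:rec} gives
\be
|c_{jk}|\leq CX^{-j}Y^k\left[\frac{|u_{jk}-1|^2}{Y\,|D(u_{jk})|}
+\frac{X}{(1-1/Y)\,|D(u_{jk})|}\right].
\ee
The bracket tends to $1/Y<1$. Choosing $C$ to cover the finitely many indices where it exceeds one, we obtain the bound for all $j,k$ by induction. Since $X$ and $Y$ were arbitrary, $\Phi_s$ is holomorphic for $|z|<1$ and all complex $\xi$. Thus~\eqref{eq:Rs} solves the radial equation for every frequency and every $r>r_H$.

The Wronskian $x(x-1)(R_{-\lhat}\,\p_xR_{\lhat+1}-R_{\lhat+1}\,\p_xR_{-\lhat})$ is constant, so only its leading monomial contributes. It equals $-(2\lhat+1)$, and the two solutions are independent.

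\subsection{Relation to the in- and outgoing wave amplitudes}

We take $\omega>0$ and $\Re\dhat>1$ in this subsection, and set $\varrho=\omega r$ and $\lambda=(\omega r_H)^{\dhat}$. The solutions
\be
\chi_s=\varrho^{-s\dhat}\,\Phi_s\big(\lambda\varrho^{-\dhat},-\varrho^2/\dhat^2\big)
\;\underset{\varrho\to\infty}{\simeq}\;
\frac{\alpha^{\rm in}_s(\lambda)\,e^{i\varrho}+\alpha^{\rm out}_s(\lambda)\,e^{-i\varrho}}{\varrho^{(\dhat+1)/2}}
\ee
define four amplitudes that are the same for all compact objects. By~\eqref{eq:seed}, the ratio of the out- and ingoing waves is
\be\label{eq:S}
\frac{C^{\rm out}_\ell}{C^{\rm in}_\ell}=
\frac{\mathcal N_\ell\,\alpha^{\rm out}_{-\lhat}+\omega^{2\ell+\dhat}F_\ell\,\alpha^{\rm out}_{\lhat+1}}
{\mathcal N_\ell\,\alpha^{\rm in}_{-\lhat}+\omega^{2\ell+\dhat}F_\ell\,\alpha^{\rm in}_{\lhat+1}} .
\ee
For $\lambda=0$ the $\chi_s$ are proportional to $\varrho^{-\dhat/2}J_{\pm(\ell+\dhat/2)}(\varrho)$. At odd integer $\dhat$ this is the basis used in~\cite{CHS}.

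The four amplitudes are entire functions of $\lambda$. To see this, fix $\varrho_0$ and let $|\lambda|<\frac12\varrho_0^{\Re\dhat}$. On $\varrho\geq\varrho_0$, the equation for $\varrho^{(\dhat+1)/2}\chi_s$ differs from that of a harmonic oscillator by terms of order $\varrho^{-2}$ and $\varrho^{-\Re\dhat}$. These terms are integrable and holomorphic in $\lambda$. The Volterra series for the purely in- and outgoing solutions therefore converge uniformly and are holomorphic in $\lambda$. The amplitudes are Wronskians of these solutions with $\chi_s$ at $\varrho_0$, and $\varrho_0$ is arbitrary.

The post-Minkowskian series of each amplitude in~\eqref{eq:S} thus converges for all values of the coupling. Moreover, \eqref{eq:S} can be inverted for $F_\ell$ because the $\chi_s$ are independent. Matching the scattering data of a black hole is then equivalent to requiring that the solution of the effective theory be ingoing at the horizon.

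\section{Exact response of a Schwarzschild black hole}
\label{sec:exact}

\subsection{Solution of the recursion}

We introduce
\be
h(u)=\frac{\Gamma(u)^2}{\Gamma(u+\lhat+1)\Gamma(u-\lhat)},\qquad
\tilde h(u)=\frac{\Gamma(u+\lhat)\Gamma(u-\lhat-1)}{\Gamma(u)^2},
\ee
which satisfy $D(u)h(u)=(u-1)^2h(u-1)=1/\tilde h(u)$. From them we form the weights
\be\label{eq:weights}
w_{2j}(k)=\tilde h(s+k-j\beta),\qquad w_{2j+1}(k)=h(s+k-j\beta),
\ee
and the nested sums
\be\label{eq:Sigma}
\Sigma_q(N)=\sum_{0\leq k_1\leq\dots\leq k_q\leq N}w_1(k_1)\cdots w_q(k_q),\qquad \Sigma_0=1 .
\ee
All weights are finite for $\ell\geq1$, and we recover $\ell=0$ as a limit below. Using $\Sigma_q(k)-\Sigma_q(k-1)=w_q(k)\Sigma_{q-1}(k)$, one verifies that~\eqref{eq:rec} is solved by
\be\label{eq:csol}
h(s)\,c_{jk}=w_{2j+1}(k)\,\Sigma_{2j}(k),\qquad
h(s)\sum_{k=0}^Nc_{jk}=\Sigma_{2j+1}(N).
\ee

By Stirling's formula, $w_q(k)=1/k+O(k^{-2})$. Induction on $q$ then gives
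\be\label{eq:Pi}
\Sigma_q(N)=\Pi_q(\log N)+O(N^{-1}\log^qN),\qquad \Pi_q'=\Pi_{q-1},
\ee
where $\Pi_q$ is a polynomial of degree $q$. We denote its constant term by
\be\label{eq:Zq}
\mathcal Z_q(s)=\Pi_q(0).
\ee
This is the kind of regularization used for divergent multiple zeta values~\cite{IKZ}. The estimates are locally uniform in $\lhat$ and $\beta$, so each $\mathcal Z_q$ is meromorphic in these two variables.

\subsection{Boundary condition at the horizon}

The Frobenius solutions at the horizon are $R^\pm=(1-z)^{\pm\sigma}[1+O(1-z)]$, and $R^+$ is ingoing. Since $R_s$ is even in $\sigma$, we can write
\be\label{eq:conn}
R_s=A_s(\sigma)R^-+A_s(-\sigma)R^+,\qquad
\mathcal A_s(\sigma)\equiv h(s)\,\frac{2\sigma A_s(\sigma)}{\Gamma(1+\sigma)} .
\ee
The quantity $2\sigma A_s$ is the Wronskian of $R_s$ with $R^+$. The Frobenius recursion for $R^+$ has denominators $m(m+2\sigma)$, so $R^+/\Gamma(1+2\sigma)$ is entire in $\sigma$. The same holds for $R_s$ by Sec.~\ref{sec:series}. The duplication formula now shows that $\mathcal A_s(\sigma)/\Gamma(\frac12+\sigma)$ is entire. In particular, $\mathcal A_s$ is holomorphic for $|\sigma|<\frac12$.

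To compute $\mathcal A_s$ we vary $z$ at fixed $\xi$. Displaying the frequency as a second argument of $R_s$, we have
\be
\Phi_s(z,\sigma^2)=z^{-s}R_s\big(z;\sigma z^{\beta/2}\big).
\ee
The right-hand side can be continued along any path that avoids $z=0,1$. Hence $\Phi_s(z,\sigma^2)$ extends from the unit disk to $\mathbb C\setminus[1,\infty)$. As $z\to1$ in this domain, \eqref{eq:conn} gives
\be\label{eq:Phi1}
\Phi_s(z,\sigma^2)=A_s(\sigma)(1-z)^{-\sigma}+A_s(-\sigma)(1-z)^{\sigma}+O\big(|1-z|^{1/2}\big),
\ee
uniformly on the circle $|\sigma|=\frac14$.

We now use the transfer theorem of Flajolet and Odlyzko~\cite{FO}. It states that if a function is holomorphic in $\mathbb C\setminus[1,\infty)$ and is $O(|1-z|^{-\alpha})$ there as $z\to1$, its $N$th Taylor coefficient is $O(N^{\alpha-1})$. We apply it to the remainder in~\eqref{eq:Phi1} divided by $1-z$. With~\eqref{eq:csol}, the $N$th coefficient of $h(s)\Phi_s/(1-z)$ is
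\be
\sum_{j\geq0}\sigma^{2j}\,\Sigma_{2j+1}(N)
=\frac{\mathcal A_s(\sigma)N^\sigma-\mathcal A_s(-\sigma)N^{-\sigma}}{2\sigma}+O(N^{-1/2}),
\ee
again uniformly on the circle. Cauchy's formula lets us compare each power of $\sigma$ with~\eqref{eq:Pi}, which yields
\be
\sum_{j\geq0}\sigma^{2j}\,\Pi_{2j+1}(y)=\frac{\mathcal A_s(\sigma)e^{\sigma y}-\mathcal A_s(-\sigma)e^{-\sigma y}}{2\sigma}.
\ee
Acting with $\p_y+\sigma$ and setting $y=0$, we find
\be
\mathcal A_s(\sigma)=\sum_{q\geq0}\mathcal Z_q(s)\,\sigma^q .
\ee

\subsection{Explicit result for the response function}

The ingoing solution is proportional to $R_{-\lhat}-(A_{-\lhat}/A_{\lhat+1})R_{\lhat+1}$. We compare it with~\eqref{eq:seed} and simplify $h(\lhat+1)/h(-\lhat)$ with the reflection formula. The result is
\be\label{eq:main}
\boxed{\;F_\ell(\omega)=W_\ell\,\K(\sigma),\qquad
\K(\sigma)=\frac{\tan\pi\lhat}{2\pi}\;
\frac{\sum_{q\geq0}\mathcal Z_q(-\lhat)\,\sigma^q}{\sum_{q\geq0}\mathcal Z_q(\lhat+1)\,\sigma^q}\;}
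\ee
with
\be\label{eq:W}
W_\ell=\frac{\mathcal N_\ell\,r_H^{2\ell+\dhat}}{(2\lhat+1)\,a^2},\qquad
a=\frac{\Gamma(2\lhat+1)}{\Gamma(\lhat+1)^2}.
\ee
Both series converge for $|\sigma|<\frac12$. After multiplication by the Taylor series of $1/\Gamma(\frac12+\sigma)$, which cancels in the ratio, they converge for all $\sigma$. The derivation also applies when $\lhat$ is generic and independent of $\beta$.

Since $\mathcal Z_0=1$ and $\mathcal Z_1(s)=-2\psi(s)-\gamma_E$, the expansion starts as
\be\label{eq:Kexp}
\K=\frac{\tan\pi\lhat}{2\pi}-\sigma+\K_2\,\sigma^2+\K_3\,\sigma^3+\dots .
\ee
The first two terms agree with~\cite{KS,CHS}.

For $\lhat\to0$, the pole $w_1(0)\simeq-2/\lhat$ in the numerator cancels the zero of the tangent, while $h\to1/u$ and $\tilde h\to1/(u-1)$. Let $\zeta^\star(\alpha_1,\dots,\alpha_q)$ be the constant~\eqref{eq:Zq} for the weights $w_i(k)=1/(k+\alpha_i)$. Then
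\be\label{eq:swave}
F_0(\omega)=-i\omega\,\Omega\,r_H^{\dhat+1}\;
\frac{1+\sigma\zeta^\star(-1-\beta)+\sigma^2\zeta^\star(-1-\beta,-\beta)+\dots}
{1+\sigma\zeta^\star(1)+\sigma^2\zeta^\star(1,-\beta)+\dots}\,.
\ee
The arguments continue as $(-1-\beta,-\beta,-1-2\beta,-2\beta,\dots)$ in the numerator and as $(1,-\beta,1-\beta,-2\beta,1-2\beta,\dots)$ in the denominator. The monopole response is thus built from the horizon area and two generating functions of multiple Hurwitz zeta values.

\section{Dynamical Love numbers}
\label{sec:love}

The dynamical Love number is the coefficient of $\omega^2$ in $F_\ell$, namely $-W_\ell\,r_H^2\K_2/\dhat^2$. We first express $\K_2$ through convergent integrals, and then take the limit to integer dimensions.

\subsection{Closed form in generic dimension}
\label{sec:closed}

Because the coefficients in~\eqref{eq:Kexp} are meromorphic, we may compute them for generic real $\lhat,\beta>0$. The static solutions are the Legendre functions $P=P_{\lhat}(2x-1)$ and $\Q=2Q_{\lhat}(2x-1)$, with $x(x-1)(P\Q'-P'\Q)=-1$. We split $P=y_-+y_+$, where
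\be\label{eq:ypm}
y_-=a\,x^{\lhat}\,{}_2F_1(-\lhat,-\lhat;-2\lhat;z),\qquad
y_+=\frac{\tan\pi\lhat}{2\pi}\,\Q ,
\ee
and $\Q\simeq x^{-\lhat-1}/[(2\lhat+1)a]$ at large $x$.

As in the variable phase method~\cite{Calogero}, we define $\kappa(x)$ by $R'/R=(P'+\kappa\Q')/(P+\kappa\Q)$. Equation~\eqref{eq:radial} becomes
\be\label{eq:riccati}
\kappa'=-\sigma^2\,U\,(P+\kappa\Q)^2 .
\ee
Near the horizon $P\simeq1$ and $\Q\simeq-T$, with $T=\log(x-1)+2H_{\lhat}$. The ingoing condition is therefore $\kappa\simeq-\sigma/(1-\sigma T)$. Writing $\kappa=-\sigma+\kappa_2\sigma^2+\kappa_3\sigma^3+\dots$, we obtain
\be\label{eq:k23}
\kappa_2'=-UP^2,\quad \kappa_2\simeq-T;\qquad\quad
\kappa_3'=2UP\Q,\quad \kappa_3\simeq-T^2 .
\ee

At large $x$, the ingoing solution is proportional to $y_-+\K\Q$ plus terms that contain positive powers of $\xi$. These terms contribute to $\kappa$ only powers $x^{j\beta+2m\lhat+m'}$ with $j\geq1$ and integer $m,m'$, none of which is constant. Hence $\K_2$ and $\K_3$ are the constant terms in the large-$x$ expansions of $\kappa_2$ and $\kappa_3$.

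In Appendix~\ref{app:contour} we evaluate these constants by moving the integration to the black hole interior $0<x<1$. With $\tilde P=P_{\lhat}(1-2x)$, define
\be\label{eq:I}
I_1=\int_0^1\frac{1-x^{1+\beta}}{1-x}\,P^2\,dx,\qquad
I_2=\int_0^1\frac{1-x^{1+\beta}}{1-x}\,P\tilde P\,dx .
\ee
In terms of $b=\pi\beta$ and $v=\pi\lhat$, we find
\be\label{eq:K2}
\boxed{\;\K_2=\pi\cot(b+2v)+
\frac{(\sin^2b-2\sin^2v)\left[I_1-\frac{\sin^2v}{\pi^2}\psi''(\lhat+1)\right]-4\sin^3v\,\cot b\;I_2}
{\sin(b+2v)\,\sin(b-2v)}\;}
\ee
All singularities are displayed by the trigonometric factors. Where one is removable, as for $\ell=1$, the formula is understood as a limit. For integer $\lhat$ it simplifies, and the same method gives the next order:
\be\label{eq:Kint}
\K_2=\pi\cot b+I_1,\qquad
\K_3=\frac{2\pi^2}{3}-2\pi I_1\cot b-4I_3\qquad(\lhat\in\mathbb N_0).
\ee
Here $I_3$ is defined like $I_2$, with $\tilde P$ replaced by the Ferrers function $\mathsf Q_{\lhat}(2x-1)$.

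As a check, $\zeta^\star(\alpha)=-\psi(\alpha)$, so~\eqref{eq:swave} gives $\K_2=\psi(-1-\beta)+\gamma_E$ for $\ell=0$. This equals $\pi\cot b+H_{1+\beta}$, in agreement with~\eqref{eq:Kint}.

\subsection{The limit to integer dimensions}
\label{sec:ren}

We set $\dhat=n+\varepsilon$ with integer $n\geq1$ and replace $G_N$ by $\mu^{-\varepsilon}G_N$. The field is proportional to $\varphi_1+\mu^\varepsilon F_\ell\,\varphi_2$, where $\varphi_1=r^\ell\Phi_{-\lhat}$ and $\varphi_2=\mu^{-\varepsilon}r^{-\ell-\dhat}\Phi_{\lhat+1}/\mathcal N_\ell$. As was done for $n=1$ in~\cite{CCIS}, we seek a matrix $Z=1+\text{poles in }\varepsilon$ such that $(\varphi_1,\varphi_2)Z$ is finite.

This matrix exists for every $n$. Suppose all terms of lower total order than $\omega^{2j}(G_NM)^k$ have been made finite. The radial equation is regular in $\varepsilon$, so the leading pole at this order solves the flat static equation with $\dhat=n$. It is then a combination of $r^\ell$ and $r^{-\ell-n}$, and is removed by a unique pole term in $Z$. Repeating this step removes the remaining poles. By dimensional analysis, a term $\omega^{2j}(G_NM)^k$ can occur only if
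\be\label{eq:select}
kn-2j=\begin{cases}0&\text{in }Z_{11},\,Z_{22},\\ 2\ell+n&\text{in }Z_{21},\\ -(2\ell+n)&\text{in }Z_{12}.\end{cases}
\ee
The minimally subtracted response $\bar F_\ell$ is defined by
\be\label{eq:ren}
\mu^\varepsilon F_\ell=\frac{Z_{21}+Z_{22}\bar F_\ell}{Z_{11}+Z_{12}\bar F_\ell}.
\ee
Up to a sign, $\bar F_\ell$ is the ratio of the Wronskians of $R^+$ with the two finite solutions, and the denominator of that ratio is nonzero at $\omega=0$. It therefore has a limit as $\varepsilon\to0$ at every order in $\omega$. Equations~\eqref{eq:main} and~\eqref{eq:ren} determine the response to all orders in every integer dimension.

\subsection{Six or more dimensions}
\label{sec:high}

For $n\geq3$ and $j\leq1$, the rule~\eqref{eq:select} allows only $Z_{21}$. Thus $\mu^\varepsilon F_\ell=Z_{21}+\bar F_\ell+O(\omega^4)$, and a counterterm at order $\omega^2$ requires that $n$ divide $2(\ell+1)$. In all other cases the dynamical Love number is finite and given directly by~\eqref{eq:K2}.

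\subsubsection{Multipoles with vanishing static Love number}

For integer $\lhat$, Eq.~\eqref{eq:Kint} gives
\be\label{eq:magic}
\Re F_\ell=-W_\ell\,\frac{\omega^2r_H^2}{n^2}\left[\pi\cot\frac{2\pi}{n}
+\int_0^1\frac{1-x^{1+2/n}}{1-x}\,P_{\lhat}(2x-1)^2\,dx\right]+O(\omega^4).
\ee
The weight in the integral lies between $1$ and $1+\beta$, and $\int_0^1P^2dx=1/(2\lhat+1)$. For $n\geq4$ the cotangent is nonnegative, so the bracket is positive. For $n=3$ the bracket is at most $5/3-\pi/\sqrt3<0$. Hence the dynamical Love number is nonzero whenever the static one vanishes. It is positive in $d=6$ and negative in every $d\geq7$. For example, the monopole has
\be
\K_2\big|_{d=6}=\frac{21}{10}-\frac{\pi}{2\sqrt3}-\frac32\log3,\qquad
\K_2\big|_{d=7}=\frac83-2\log2 .
\ee

\subsubsection{Running dynamical Love numbers}

Suppose now that $k=1+2(\ell+1)/n$ is an integer, so that $2\lhat$ is not. Then $Uy_-^2$ contains a term $a^2E\,x^{\beta+2\lhat-k}$, where $E$ is the coefficient of $z^k$ in ${}_2F_1(-\lhat,-\lhat;-2\lhat;z)^2/(1-z)$. By~\eqref{eq:k23} this produces the pole
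\be\label{eq:pole}
\K_2\simeq\frac{a^2E}{\beta+2\lhat+1-k}\simeq-\frac{n^2a^2E}{2(\ell+1)\,\varepsilon}.
\ee
At fixed $G_NM$, the prefactor $\mu^\varepsilon W_\ell\sigma^2$ is proportional to $\mu^{-2(\ell+1)\varepsilon/\dhat}$. We thus obtain
\be\label{eq:beta}
\mu\frac{d\bar F_\ell}{d\mu}=-\frac{\mathcal N_\ell\,E}{2\ell+n}\,\omega^2r_H^{2\ell+n+2}+O(\omega^4).
\ee
In Appendix~\ref{app:E} we show that
\be\label{eq:E}
E=\sum_{m=0}^{\lfloor k/2\rfloor}
\frac{(-\lhat)_m^3\,(m+1-\lhat)_{k-2m}}{(-4)^m\,(-2\lhat)_m\,(\frac12-\lhat)_m\,m!\,(k-2m)!}\neq0 .
\ee
The dynamical Love number therefore runs \emph{if and only if} $d-3$ divides $2(\ell+1)$. The lowest cases are $\ell=2$ in $d=6$, with $E=50/81$, and $\ell=1$ in $d=7$, with $E=5/8$.

\subsection{Four and five dimensions}
\label{sec:low}

We next take $n=1$ with any $\ell$, or $n=2$ with even $\ell$. The deviations from integer values are $\delta=\beta-2/n=-2\varepsilon/(n\dhat)$ and $\eta=\lhat-\ell/n=\ell\delta/2$.

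\subsubsection{Bare coefficients}

Expanding~\eqref{eq:K2}, and using $\tilde P=(-1)^{\lhat}P$ at integer $\lhat$, gives
\be\label{eq:K2local}
\K_2=\frac1{\delta+2\eta}+I_1\left(1+\frac\eta\delta-\frac{\eta}{\delta+2\eta}\right)+O(\varepsilon).
\ee
This includes the case $\delta=2\eta$, that is $\ell=1$. For $\ell\geq1$ there is no pole on that line, because $Uy_+^2$ decays faster than $1/x$.

The pole of $\K_3$ comes from $Uy_-\Q$ alone, since $Uy_+\Q$ decays faster than $1/x$ for $\ell\geq1$ and vanishes for $\ell=0$. With $\mathcal L=\lhat(\lhat+1)$, multiplying the two hypergeometric series gives
\be
y_-\Q=\frac{z}{2\lhat+1}\left[1+\frac z2+\frac{3\mathcal L-2}{2(4\mathcal L-3)}z^2+\dots\right].
\ee
The coefficient of $x^{\delta-1}$ in $Uy_-\Q$ is thus
\be\label{eq:gamma}
\gamma(\lhat)=\frac{15\mathcal L-11}{2(2\lhat+1)(4\mathcal L-3)}\quad(n=1),\qquad
\gamma(\lhat)=\frac{3}{2(2\lhat+1)}\quad(n=2).
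\ee
These are the known leading coefficients in the renormalized angular momentum~\cite{MST,ABIZ}. The sum $\K_3+2\gamma(\lhat)/\delta$ is regular, so its limit can be read off from~\eqref{eq:Kint}. We find $I_1=\gamma$ at $\varepsilon=0$, and
\be\label{eq:K3local}
\K_3=-\frac{2\gamma(\lhat)}{\delta}+\frac{2\pi^2}3-2\p_\beta I_1-4I_3+O(\varepsilon).
\ee
Only the part of the weight that is odd in $y=2x-1$ contributes to $I_3$. For $\beta=1,2$ this part is $\beta y/2$. Since $\int_{-1}^1yP_{\lhat}\mathsf Q_{\lhat}\,dy=\delta_{\ell0}$, we have $4I_3=\beta\,\delta_{\ell0}$.

\subsubsection{Renormalized coefficients}

There is no static counterterm, and~\eqref{eq:ren} reduces to
\be
\mu^\varepsilon F_\ell=Z_{21}+(1+Z_{22}-Z_{11})\bar F_\ell+O(\omega^4).
\ee
The entry $Z_{12}$ drops out because it is of order $\omega^2$ only for $\ell=0$, where the static response vanishes for all $\varepsilon$. Finiteness at order $\omega^3$ fixes $Z_{22}-Z_{11}$ to be the pole part of $2\gamma\sigma^2/\delta$. At order $\omega^2$ this pole multiplies the static term $\tan(\pi\lhat)/2\pi\simeq\eta/2$. The product is finite and removes the term $I_1\eta/\delta$ from~\eqref{eq:K2local}.

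It remains to expand the prefactors of the poles. We use $\sigma^2/\delta=n\omega^2r_H^2/(2\dhat\varepsilon)$ and, from~\eqref{eq:rH}, \eqref{eq:seed} and~\eqref{eq:W},
\be
\frac{\mu^\varepsilon W_\ell}{\dhat}=\frac{16\pi G_NM\,r_H^{2\ell}}{(\dhat+1)(2\lhat+1)\,a^2\prod_{i=0}^{\ell-1}(\dhat+2i)},\qquad
\p_\varepsilon\log r_H\big|_{\varepsilon=0}=-\frac\Lambda n,
\ee
where
\be
\Lambda=\log(\mu r_H)+\frac1{n+1}+\frac12\log\pi-\frac12\psi\!\left(1+\frac n2\right).
\ee
Writing $\bar F_\ell=W_\ell(-\sigma+\bar\K_2\sigma^2+\bar\K_3\sigma^3+\dots)$ with all quantities evaluated at $\dhat=n$, we arrive at
\begin{align}
\bar\K_2&=n\Lambda+\frac1{2(\ell+1)}\left[\frac{n^2}{n+1}+\sum_{i=0}^{\ell-1}\frac{n^2}{n+2i}
-2\ell\big(H_{2\lhat}+H_{2\lhat+1}-2H_{\lhat}\big)+(\ell+2)\gamma\right],\label{eq:K2bar}\\
\bar\K_3&=-n\gamma\,(1+2\Lambda)-\ell\,\frac{d\gamma}{d\lhat}+\frac{2\pi^2}3-\frac2n\,\delta_{\ell0}
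-2\int_0^1\frac{x^{1+2/n}\log x}{x-1}\,P^2\,dx .\label{eq:K3bar}
\end{align}
The last integral is elementary, since each monomial $x^m$ in $P^2$ contributes $\psi'(m+2+2/n)$.

\subsubsection{Comparison with loop calculations}

In four dimensions, let $\bar\mu^2=4\pi e^{-\gamma_E}\mu^2$ and $\bar\Lambda=\log(\bar\mu r_H)+\gamma_E=\Lambda+\frac12$. Equations~\eqref{eq:K2bar} and~\eqref{eq:K3bar} give
\begin{align}
\bar\K_2-\bar\Lambda&=\frac{19}{12},\;\;-\frac{19}{60},\;\;-\frac{359}{420},\;\;-\frac{1399}{1260}
&&(\ell=0,1,2,3),\\
\bar\K_3&=-\frac{11}3\bar\Lambda+\frac{13}{18}+\frac{\pi^2}3&&(\ell=0).
\end{align}
The coefficients of~\cite{CCIS} are defined, in our Fourier convention, by $F_\ell=\sum_q(-i\omega)^qC_{\ell,q}$. With $W_0=4\pi r_H$ and $W_1=\pi r_H^3/3$, our values reproduce the finite parts of $C_{0,2}$, $C_{1,2}$ and $C_{0,3}$ in their Table~I. The first of these was originally obtained in~\cite{ILPZ}.

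In five dimensions, \eqref{eq:K2bar} gives $\bar\K_2=2\Lambda+13/6$ for $\ell=0$. The dynamical Love number is then
\be
-\pi^2r_H^4\left[2\log(\mu r_H)+\frac{11}6+\gamma_E+\log\pi\right],
\ee
which is the finite part in Eq.~(22) of~\cite{ABIZ}. All four reference values were found by matching scattering amplitudes to black hole solutions in integer dimension, so they test our continuation independently.

\section{Summary and Discussion}
\label{sec:discussion}

For nonreal dimension with $\Re d>4$, Eqs.~\eqref{eq:S} and~\eqref{eq:main} reproduce the scattering of scalar waves by a Schwarzschild black hole at any frequency. The long-distance amplitudes are entire in $G_NM\omega^{\dhat}$, and the response is meromorphic in $\omega r_H$.

The formula of~\cite{CHS} agrees with this response through linear order in $\omega$. Its real part vanishes at all frequencies for integer $\lhat$, but this property is due to the near-horizon approximation. It was known to fail in four and five dimensions~\cite{ILPZ,ABIZ}, and Eq.~\eqref{eq:magic} shows that it fails in every higher dimension too.

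Analytic continuation in the dimension entered in three ways.
\begin{enumerate}
\item It makes the Born series converge. The exponents $k-j\beta$ form a two-dimensional lattice in the complex plane and cannot accumulate. No matched asymptotic expansion is then needed.
\item It fixes the finite terms for all multipoles at once. In four dimensions, \eqref{eq:K2bar} and~\eqref{eq:K3bar} are of order $G_N^{2\ell+3}$ and $G_N^{2\ell+4}$, so a diagrammatic matching needs two more loops for each further multipole. Their rational terms are scheme dependent and lie outside the closed form of~\cite{Solon}. They are required when the response is combined with dimensionally regularized calculations of the binary dynamics.
\item It cannot be traded for continuation in $\ell$ alone when computing these terms. The finite part of~\eqref{eq:K2local} depends on the direction $\eta/\delta$ of the limit, and dimensional regularization selects $\eta/\delta=\ell/2$.
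\end{enumerate}

Two questions remain open. We proved convergence only for nonreal dimension, so the statements for integer $d$ hold order by order in $\omega$. Also, for odd $\ell$ in five dimensions, Eq.~\eqref{eq:K2} has a double pole. Equation~\eqref{eq:ren} determines the renormalized coefficient in that case, but we have not reduced it to elementary form.

\section{Conclusions and Outlook}
\label{sec:conclusion}

We computed the scalar tidal response of a nonspinning black hole to all orders in the frequency, for arbitrary dimension and multipole order. From it we obtained the dynamical Love numbers in six and more dimensions, together with a complete criterion for their running. We also found the minimally subtracted coefficients through order $\omega^3$ for all multipoles in four dimensions and all even multipoles in five.

A natural next step is the gravitational case. Tensor-type perturbations in $d\geq5$ obey the same radial equation~\cite{KI}, so $\K(\sigma)$ also describes their ratio of decaying to growing solutions. The other sectors require their own master equations and the relation of these to the worldline operators. It would also be useful to study stars in generic dimension. For them~\eqref{eq:S} is unchanged, and only the boundary condition of Sec.~\ref{sec:exact} must be replaced.

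\appendix
\section{Technical details}

\subsection{Moving the integrals to the black hole interior}
\label{app:contour}

Here we derive~\eqref{eq:K2} and~\eqref{eq:Kint}. Let $\theta=\tan(v)/\pi$ and
\be
\tilde T=T+\pi\cot v=\log(x-1)+H_{\lhat}+H_{-\lhat-1}.
\ee
Near the horizon $y_\pm\simeq\frac12(1\mp\theta\tilde T)$. Just inside it, $\tilde P\simeq\pi^{-1}\sin v\,\Re\tilde T$. Continuing through the lower half plane to $0<x<1$, where $\Im\tilde T=-\pi$, therefore gives
\be\label{eq:inside}
y_\pm=\frac{e^{\pm iv}P\mp\tilde P}{2\cos v}.
\ee

We write $P^2$ as the sum of $g=y_+^2$, $y_-^2$ and $2y_+y_-$, and assign to these the angles $\varphi=b-2v$, $b+2v$ and $b$. For each $g$, let $G$ be the primitive of $Ug$ without a constant term at infinity. For $|x|>1$ it is $x^{\varphi/\pi}$ times a real Laurent series. Hence $e^{i\varphi}G(x-i0)$ is real on the negative axis, up to and including $x=0$.

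Near the horizon $G\simeq G_1+\mathcal G(\tilde T)$, where $G_1$ is a real constant and
\be
\mathcal G=\tfrac14\big(\tilde T\mp\theta\tilde T^2+\tfrac13\theta^2\tilde T^3\big)\;\;\text{for }y_\pm^2,\qquad
\mathcal G=\tfrac12\big(\tilde T-\tfrac13\theta^2\tilde T^3\big)\;\;\text{for }2y_+y_- .
\ee
The three polynomials add up to $\tilde T$, so~\eqref{eq:k23} implies $\K_2=\pi\cot v+\sum_gG_1$. Integrating from the horizon to $x=0$ and imposing the reality condition gives
\be\label{eq:G1}
G_1=\frac1{\sin\varphi}\,\Im\left\{e^{i\varphi}\left[\fp\int_0^1Ug\,dx-\mathcal G(-i\pi)\right]\right\}.
\ee
The symbol fp means that positive powers of $\Re\tilde T$ at the upper limit are dropped. From~\eqref{eq:inside},
\begin{align}
4\cos^2v\;\Im\big(e^{i\varphi}y_\pm^2\big)&=\sin b\,P^2\mp2\sin(b\mp v)\,P\tilde P+\sin(b\mp2v)\,\tilde P^2,\\
4\cos^2v\;\Im\big(2e^{ib}y_+y_-\big)&=2\sin b\,(P^2-\tilde P^2)+4\cos b\,\sin v\,P\tilde P .
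\end{align}
The terms in $\tilde P^2$ cancel in the sum of the $G_1$. With $J_1=\fp\int_0^1UP^2dx$ and $J_2=\fp\int_0^1UP\tilde P\,dx$, we are left with
\be\label{eq:K2J}
\K_2=\pi\cot v+c_1\,(J_1+\pi\cot b)+c_2\left(J_2-\frac\pi3\sin v\right),
\ee
where
\be
c_1=\frac{\sin^2b-2\sin^2v}{\Delta},\qquad c_2=-\frac{4\sin^3v\,\cot b}{\Delta},\qquad
\Delta=\sin(b+2v)\sin(b-2v).
\ee

The differences $J_i^0=J_i-I_i$ are the same finite parts with $U$ replaced by $1/(x-1)$. For that potential, \eqref{eq:radial} has the exact solution
\be
(1-x)^\sigma{}_2F_1(\sigma-\lhat,\sigma+\lhat+1;1+2\sigma;1-x).
\ee
As $x\to0$ it is proportional to $\log x+\mathcal H(\sigma)$, with $\mathcal H(\sigma)=H_{\lhat+\sigma}+H_{\sigma-\lhat-1}$. We apply~\eqref{eq:riccati} on $0<x<1$ with $\Q$ replaced by $-\pi\tilde P/\sin v$, which has the same Wronskian with $P$. Computing $\kappa(0)$ both by iteration and from the exact solution gives
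\be
-\sigma+J_1^0\sigma^2+\frac{2\pi J_2^0}{\sin v}\sigma^3+\dots
=-\frac{\sin^2v}{\pi^2}\left[\mathcal H(\sigma)-\mathcal H(0)\right].
\ee
The reflection formula for $\psi$ then yields
\be
J_1^0=-\pi\cot v-\frac{\sin^2v}{\pi^2}\psi''(\lhat+1),\qquad
J_2^0=-\frac{\pi}{2\sin v}+\frac\pi3\sin v .
\ee
After substitution into~\eqref{eq:K2J}, the purely trigonometric terms add up to $\pi(\sin2b-\sin4v)/(2\Delta)=\pi\cot(b+2v)$. This proves~\eqref{eq:K2}.

For $\K_3$ at integer $\lhat$ we use~\eqref{eq:G1} with $T$ in place of $\tilde T$. Now $g=P\Q$, $\varphi=b$ and $\mathcal G=-T^2/2$, and inside the horizon $\Q=2\mathsf Q+i\pi P$. Equation~\eqref{eq:k23} gives
\be
\K_3=-2G_1=\pi^2-4\,\fp\int_0^1UP\mathsf Q\,dx-2\pi\cot b\;\fp\int_0^1UP^2dx .
\ee
In the basis $(P,2\mathsf Q)$, the exact solution above has $1/\kappa(0)=\mathcal H(\sigma)-2H_{\lhat}=-\pi\cot\pi\sigma+O(\sigma^2)$. Thus $\kappa(0)=-\sigma-\pi^2\sigma^3/3+\dots$. For $U=1/(x-1)$ the two finite parts are therefore $\pi^2/12$ and $0$. Adding $I_3$ and $I_1$ to them gives~\eqref{eq:Kint}.

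\subsection{The coefficient of the running does not vanish}
\label{app:E}

A quadratic transformation followed by Clausen's identity (Secs.~15.8 and 16.12 of~\cite{DLMF}) gives
\be
{}_2F_1(-\lhat,-\lhat;-2\lhat;z)^2=(1-z)^{\lhat}\,
{}_3F_2\!\left(-\lhat,-\lhat,-\lhat;\,-2\lhat,\tfrac12-\lhat;\,-\frac{z^2}{4(1-z)}\right).
\ee
Dividing by $1-z$ and extracting the coefficient of $z^k$ gives the sum in~\eqref{eq:E}. Its terms $t_m$ are rational numbers of varying sign. We exclude a cancellation by distinguishing two cases.

Suppose first that $4\lhat$ is not an integer. Choose a prime $p$ for which the $p$-adic absolute value satisfies $|4\lhat|_p>1$. For every integer $j$ we then have $|j-\lhat|_p=|j+\frac12-\lhat|_p=|\lhat|_p$ and $|j-2\lhat|_p=|2\lhat|_p$. It follows that, for $m\geq1$,
\be
\left|\frac{t_m}{t_0}\right|_p=|8\lhat|_p^{-m}\left|\binom{k}{2m}\,2^m\,(2m-1)!!\right|_p
\leq|4\lhat|_p^{-m}<1 .
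\ee
By the ultrametric inequality, $|E|_p=|t_0|_p\neq0$.

If $4\lhat$ is an integer, so is $2\beta=2(k-1)-4\lhat$. Since $n\geq3$, this forces $n=4$ and odd $\ell$, so that $\sin^2v=\cos^2v=\frac12$ and $\lhat\geq\frac14$. Comparing the residue of~\eqref{eq:K2} with~\eqref{eq:pole} gives
\be
a^2E=1-\frac{\tan v}{2\pi}\left[I_1-\frac{\sin^2v}{\pi^2}\psi''(\lhat+1)+\frac{I_2}{\cos v}\right].
\ee
The weight in~\eqref{eq:I} is at most $3/2$, and (Sec.~14.17 of~\cite{DLMF})
\be
\int_0^1P^2dx=\int_0^1\tilde P^2dx=\frac{1-2\pi^{-2}\sin^2v\;\psi'(\lhat+1)}{2\lhat+1}\leq\frac23 .
\ee
The Cauchy--Schwarz inequality gives $|I_1|,|I_2|\leq1$. The polygamma term is at most $\zeta(3)/\pi^2<1$. Hence $|a^2E-1|\leq(2+\sqrt2)/(2\pi)<1$, and again $E\neq0$.

\end{document}
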